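\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rmrk}{Remark}

\newcommand{\G}{\mathrm{G}_2}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\DD}{\mathcal D^{(2)}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\q}{\mathbf q}
\newcommand{\p}{\mathbf p}
\newcommand{\se}{\mathsf e}
\newcommand{\sh}{\mathsf h}
\newcommand{\sff}{\mathsf f}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
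\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\diag}{diag}

\title[Twisting curves and $\G$-symmetry]{Twisting curves, $\G$-symmetry and flat twistor distributions of every Petrov type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The twistor distribution of the dancing metric has $\G$-symmetry. We classify the analytic conformal 4-manifolds with this property, near a generic point, with no assumption on their symmetries or Petrov type. Each is a 4-parameter family of curves in the $\G$-quadric, and the families fall into five classes. Two classes consist of conics and of quartics obeying incidence conditions. In type III there are exactly four further structures. In type II the further structures come from Fuchsian equations with three singular points. Every Petrov type occurs, with arbitrary functions of two variables.
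\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On the quadric $\p\q=1$, where $\q\in\C^3$ and $\p\in(\C^3)^*$, the equation $\p'=\q\times\q'$ defines a rank 2 distribution $\D$. Bor, Hern\'andez Lamoneda and Nurowski \cite{BHN} showed that $\D$ is the flat $(2,3,5)$-distribution, the one with symmetry algebra $\g_2$. Let us relax their equation to
\begin{equation}\label{twist}
\p\q=1,\qquad \p'=\q\times\q'+f\p,
\end{equation}
where $f$ is any nowhere vanishing function. The solutions are the curves tangent to $\DD=[\D,\D]$ and nowhere tangent to $\D$. In the language of rolling they twist but do not slip, so we call them {\em twisting curves}.

Here are two families of solutions, with parameter $\zeta$. The first consists of the conics $(\zeta\q_0,\p_0/\zeta)$. The second consists of the {\em quartics}
\begin{equation}\label{quartic}
\q=\zeta^{-2}\q_0+\zeta\q_1,\qquad \p=\zeta^2\p_1-\zeta^{-1}\q_0\times\q_1,
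\end{equation}
where $\p_1\q_0=1$, $\p_1\q_1=0$ and $\q_1\ne0$. The quartics depend on 6 parameters. The conics depend on 4, a point and a non-incident line of the projective plane, and this 4-manifold carries the dancing metric. The main result of \cite{BHN} identifies its twistor distribution with $\D$.

Which other conformal 4-manifolds have a flat twistor distribution? The question comes from \cite{AN1} and is the stated motivation of \cite{BHN}. We answer it by deciding which families of twisting curves can play the part of these conics.

\subsection{Summary of main results}
We work in the holomorphic category, which covers real-analytic metrics of split signature by complexification. Thus $\G$ is the complex group, $\g$ is its Lie algebra, and $\D$ lives on the 5-dimensional projective quadric $Q=\G/P$. All statements about a 4-manifold are local and refer to points of a dense open subset.

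\subsubsection{Conformal families}
Let $\gamma_x(\la)$, $x\in M^4$, be a family of twisting curves. Differentiating in $x$ and reducing modulo $\DD$ gives the {\em normal variation} $\eta$, a 1-form on $M$ depending on $\la$, with values in the rank 2 bundle $TQ/\DD$. We call the family {\em conformal} if, for a suitable parameter $\la$,
\begin{equation}\label{conf}
\eta=T(x,\la)\,(\theta_0+\la\theta_1),
\end{equation}
where $T$ is invertible and the $\C^2$-valued forms $\theta_0,\theta_1$ make up a coframe. Then $\det(\theta_0,\theta_1)$ is a conformal metric with flat twistor distribution, and all such metrics arise in this way (Prop.~\ref{dev}). The self-dual Weyl tensor $\mathcal W^+$ is a quartic polynomial $\psi(\la)$. Its Petrov type is I, II, D, III or N according as its roots have multiplicities $1111$, $211$, $22$, $31$ or $4$.

\subsubsection{Incidence conditions}\label{inc}
By a {\em conic} we mean a $\G$-translate of $(\zeta\q_0,\p_0/\zeta)$. The conics form the 8-manifold $\G/\SO_4$. The lines of $Q$ tangent to $\D$ form a contact 5-manifold $K$. Those that meet a twisting curve $\gamma$ form a Legendrian surface, the {\em sky} of $\gamma$. We assign weights to the following conditions on $\gamma$.
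\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Weight $m\ge1$: the sky meets a given Legendrian surface with multiplicity $m$, and the two tangent planes differ.
\item Weight $m\ge2$: the sky meets a given Legendrian surface with multiplicity at least $m-1$, at a point of a given curve on that surface which is not tangent to the sky.
\item Weight 3: $\gamma$ meets, without tangency, a given curve $c\subset Q$ tangent to $\DD$.
\item Weight 4: $\gamma$ passes through a given point; or (iii) holds and $\gamma$ is tangent to a given field of planes $\Pi$ along $c$, with $Tc\subset\Pi\subset\DD$.
\end{enumerate}
For the quartics \eqref{quartic} there are also conditions at $\zeta=0,\infty$.
\begin{enumerate}[label=(\roman*),leftmargin=*,start=5]
\item Weight 1: $[\q_0]$ lies on a given plane curve; or dually for $[\p_1]$.
\item Weight 2: $[\q_0]$ is given; or $\q_0=\q_0(a)$ lies on a given curve and the point $\q_0'-\det(\q_0,\q_1,\q_0')\q_1$ lies on a given line through $[\q_0(a)]$. This line is tangent to the curve for all $a$ or for none.
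\end{enumerate}
Several conditions are always imposed at distinct points of $\gamma$.

\subsubsection{The classification}
Call a surface $\cS\subset\PP\g$ {\em admissible} if, for each $[H]\in\cS$, the operator $\ad H$ preserves the tangent plane $W_H\subset\g/\C H$ and has trace zero on it. Let $M_\cS$ be the space of orbits $\exp(\tau H)y$, with $[H]\in\cS$, which are twisting curves and for which evaluation $W_H\to T_yQ/\DD$ is an isomorphism.

\begin{theorem}\label{main}
A connected oriented conformal 4-manifold with $\mathcal W^+\not\equiv0$ has a flat twistor distribution if and only if, near a generic point, it is a conformal family in one of the following classes.
\begin{enumerate}[leftmargin=*]
\item The conics satisfying conditions {\rm(i)--(iv)} of total weight 4 (all Petrov types).
\item The quartics satisfying conditions {\rm(i), (ii), (v), (vi)} of total weight 2 (types {\rm I, II, D, III}).
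\item The space $M_\cS$ of an admissible surface, the dancing metric, or a product of two surfaces with constant curvatures in ratio $9:1$ (types {\rm D, N}).
\item Four sporadic structures of type {\rm III}, made of the curves \eqref{S1} and \eqref{S2}.
\item Multivalued twisting curves on $\PP^1$ minus three or four points, with fixed monodromy, which land on fixed ends of multiplicities $211$ or $1111$ (types {\rm II, I}).
\end{enumerate}
\end{theorem}

An {\em end} prescribes the behaviour of a curve at a Fuchsian singular point. It is given by a horizontal curve or surface in a flag variety (Def.~\ref{defend}). The ends of multiplicity 1 are listed in Lemma~\ref{three}: an arbitrary Legendrian surface in $K$, and two rigid ones, the {\em cone} and the {\em plane}. In type II, class (5) needs only the rigid ones at the simple roots.

\subsubsection{Existence}
In classes (1), (2), (5), the normal variations that respect the conditions to first order are the sections of a rank 2 bundle $E_0$ on $\PP^1$. We call a curve {\em balanced} if $E_0\simeq\cO(1)^2$. The curves in Theorem~\ref{main} are balanced, and one such curve is enough to produce a metric.

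\begin{theorem}\label{exist}
\begin{enumerate}[label={\rm(\alph*)},leftmargin=*]
\item In classes {\rm(1)} and {\rm(2)}, and in class {\rm(5)} with transverse landings, the curves near a balanced one that satisfy the same conditions form a conformal family. Every non-empty $M_\cS$ is a conformal family.
\item Every Petrov type occurs in class {\rm(1)}, with one Legendrian surface for each distinct root of $\psi$. These surfaces are arbitrary apart from a finite jet, and the conformal structure determines them up to $\G$.
\item Class {\rm(5)} contains a continuum of inequivalent structures of type {\rm II} that belong to no other class.
\end{enumerate}
\end{theorem}

\begin{rmrk}
Two things are not done here. We do not treat smooth metrics that are not analytic. In class (5) we do not list the choices of monodromy and ends that admit a balanced curve.
\end{rmrk}

\subsection{Background}
The first example, two spheres with radii in ratio $3:1$, is due to Bryant; see \cite{BM,Z}. An and Nurowski introduced the non-integrable twistor distribution and found further examples, from surfaces of revolution rolling on a plane \cite{AN1} and from Pleba\'nski metrics \cite{AN2}. Bor, Makhmali and Nurowski \cite{BMN} treated para-K\"ahler--Einstein metrics. The closest earlier work is by Nurowski, Sagerschnig and The \cite{NST}, who classified the solutions whose conformal symmetries act multiply transitively on the twistor space. Their list has one continuous parameter. Theorem~\ref{main} removes the symmetry hypothesis, and by Theorem~\ref{exist} the general solution is far larger.

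Several tools are borrowed. Our moving frame is a Drinfeld--Sokolov normal form \cite{DS}; for differential invariants of curves in $Q$ see \cite{KL}. Lemma~\ref{integ} uses the Jacobi curves of Agrachev and Zelenko \cite{Z}. The use of skies goes back to LeBrun \cite{L}, and that of isomonodromic connections on twistor lines to Hitchin \cite{H}. The rescalings in Sect.~\ref{sgrowth} are the shearing transformations of the theory of singular points \cite{BV}. The main new step is the bound of Prop.~\ref{growth} on the poles at a multiple root of $\psi$.

\section{Twisting curves and their variations}

We attach three invariants to a twisting curve and compute how they change when the curve moves. All later arguments rest on the resulting formulas.

\subsection{A moving frame}
Write $\g=\g_{-3}\oplus\dots\oplus\g_3$, so that $P$ has Lie algebra $\g_{\ge0}$, and $\D$, $\DD$ correspond to $\g_{-1}$, $\g_{-1}\oplus\g_{-2}$. Let $\sh$ be the grading element, and take $\se\in\g_{-2}$, $\sff\in\g_2$ with $[\sff,\se]=\sh$. Then $\g_0=\C\sh\oplus\mathfrak{sl}(S)$, where $S=\C^2$ has an area form $\br{\,,}$. Each odd $\g_j$ is a copy of $S$. We write $s_j\in\g_j$ for the copy of $s\in S$, normalized by $[\se,s_j]=s_{j-2}$. Then $[\sff,s_j]=3s_{-1},\,4s_1,\,3s_3$ for $j=-3,-1,1$.

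Put $(s\odot r)v=\br{s,v}r+\br{r,v}s$. After scaling the area form,
$$[s_3,r_{-3}]=3\br{s,r}\sh-3\,s\odot r,$$
the ratio of the two terms being forced by $[\g_3,\g_3]=0$. Applying $\ad\sff$ and $\ad\se$ gives
$$[s_3,r_{-1}]=-2\br{s,r}\sff,\qquad [s_1,r_{-3}]=6\br{s,r}\se,\qquad [s_{-1},r_{-1}]=-8\br{s,r}\se.$$

A twisting curve has a lift $g(\la)\in\G$, called a {\em frame}, with
\begin{equation}\label{frame}
A:=g^{-1}g'=\se-\kappa\sff+J+\sigma_3,\qquad J\in\mathfrak{sl}(S),\quad\sigma\in S.
\end{equation}
Indeed, starting from any lift, use $\exp\C\sh$ to normalize the coefficient of $\se$. Then use $\exp\g_1$, $\exp\g_2$, $\exp\g_3$ in turn to remove the components in $\g_{-1}$, $\C\sh$, $\g_1$. What remains is a change of unimodular basis of $S$ depending on $\la$, under which $\nabla=\partial_\la+J$ is a connection. A frame with $J=0$ is called {\em parallel}.

Under a change of parameter, $J$, $\sigma$, $\eta$ are differentials of weights $1$, $5/2$, $-3/2$, and $\kappa$ is a projective connection. So $\kappa$ is a quadratic differential under M\"obius transformations, and becomes $\la^2\kappa-\frac14$ in the parameter $\tau=\log\la$. In the 7-dimensional representation $S^2\C^2\oplus(\C^2\otimes S)$ of $\g$,
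\begin{equation}\label{trace}
\tr A^2=-4(3\kappa+\det J).
\end{equation}
The elements \eqref{frame} form the 6-dimensional Slodowy slice at $\se$, which is transverse to all adjoint orbits \cite{S}.

\subsection{The variation formulas}
\begin{lemma}\label{var}
For a variation of framed twisting curves, $\eps=g^{-1}\delta g$ has the form
\begin{multline}\label{eps}
\eps=\eta_{-3}+\xi\se-(\nabla\eta)_{-1}-\tfrac12\xi'\sh+\Gamma+b_1\\
+(3\br{\sigma,\eta}-\tfrac12\xi''-\kappa\xi)\sff+(\xi\sigma-\nabla b-4\kappa\nabla\eta)_3,
\end{multline}
where $\eta\in S$, $\xi\in\C$, $\Gamma\in\mathfrak{sl}(S)$ are arbitrary functions and $b=\nabla^2\eta+3\kappa\eta$. Moreover
\begin{align}
\delta\kappa&=\tfrac12\xi'''+2\kappa\xi'+\kappa'\xi-5\br{\sigma,\eta}'+2\br{\nabla\sigma,\eta},\label{Vk}\\
\delta J&=\Gamma'+[J,\Gamma]-3\,\sigma\odot\eta,\label{VJ}\\
\delta\sigma&=-L\eta+\xi\nabla\sigma+\tfrac52\xi'\sigma-\Gamma\sigma,\label{Vs}
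\end{align}
where $L=\nabla^4+10\kappa\nabla^2+10\kappa'\nabla+3\kappa''+9\kappa^2$.
\end{lemma}

\begin{proof}
We have $\delta A=\eps'+[A,\eps]$. Its components in $\g_{-3}$, $\g_{-2}$, $\g_{-1}$, $\C\sh$, $\g_1$ vanish, which gives \eqref{eps} term by term. The other three components are \eqref{Vk}--\eqref{Vs}.
\end{proof}

When $\kappa=-\nu^2$ is constant, $L=(\nabla^2-\nu^2)(\nabla^2-9\nu^2)$, and we call $\pm\nu,\pm3\nu$ the {\em exponents} of $L$.

\begin{lemma}\label{tri}
Suppose that $\sigma\neq0$ and $\br{\sigma,\nabla\sigma}=0$ throughout a family. Take parallel frames with $\sigma=(f,0)$. Then $L\eta_2$ is a constant multiple of $f$, for every variation $\eta=(\eta_1,\eta_2)$ in the family.
\end{lemma}

\begin{proof}
The entry $\Gamma_{21}$ is constant by \eqref{VJ}, and $L\eta_2=-\Gamma_{21}f$ by \eqref{Vs}.
\end{proof}

\subsection{Conics, quartics and skies}\label{cqs}
The curves with $\sigma=0$ are the conics. In a projective parameter they have frames $g_0\exp(\la\se)$, and $\eta$ identifies the tangent space of $\G/\SO_4$ with $\ker L=H^0(\cO(3))\otimes S$.

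Put $\la=\zeta^3=e^\tau$. The quartic \eqref{quartic} is an orbit $\exp(\tau H)y$, where $H\in\mathfrak{sl}_3$ has eigenvalue $-2/3$ on $\q_0$ and $1/3$ on $\ker\p_1$. It is fixed pointwise by the unipotent subgroup of $\SL_3$ fixing $\q_0,\q_1,\p_1$, and this subgroup commutes with $H$. In a frame $\exp(\tau H)g_0$ it gives a constant nilpotent $\Gamma\ne0$ with $[J,\Gamma]=0$ and $\Gamma\sigma=0$. With \eqref{trace} we obtain, in the parameter $\tau$,
\begin{equation}\label{qinv}
\kappa=-\tfrac19,\qquad \sigma\ne0,\qquad\nabla\sigma=0.
\end{equation}
A parallel frame shows that all curves satisfying \eqref{qinv} are congruent.

The quartics form one $\SL_3$-orbit, and $\ad H$ has eigenvalues $0,\pm1$ on $\mathfrak{sl}_3$. So $\eta$ identifies their tangent space with
$$\la^{-1}S\oplus S\oplus\la S=H^0(\cO(2))\otimes S.$$
The coefficient of $\la^{-1}$ measures the velocity of $[\q_0]$. The constants are the variations of $\q_1$ alone. The summand $\la S$ consists of the variations that fix $\q_0$, and fix $\q_1$ modulo $\q_0$.

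Finally, $K\subset\PP\g$ is the variety of long root vectors, and the sky of a curve consists of the points $[\Ad g(\la)s_3]$. On a variation of the sky, the contact form takes the value $\br{\eta(\la),s}$, up to a non-vanishing factor.

\section{The twistor lines of a flat twistor distribution}

In this section we show that the invariants of the twistor lines are meromorphic in $\la$, with poles only at the roots of $\psi$, and we bound these poles.

\subsection{Conformal families}
Write the metric as $\br{\theta_0,\theta_1}$, with $S$-valued 1-forms $\theta_i$. The self-dual null planes are the kernels of $\theta=\theta_0+\la\theta_1$, $\la\in\PP^1$. The structure equation of the Levi-Civita connection has the form
\begin{equation}\label{LC}
d_M\theta+(\tfrac12{\xi^0}'+\Gamma^0)\wedge\theta-\xi^0\wedge\theta'=0,
\end{equation}
where $\Gamma^0$ is traceless and the 1-form $\xi^0$ is quadratic in $\la$. The twistor distribution is $\theta=d\la+\xi^0=0$, and the restriction of $d(d\la+\xi^0)$ to it is the Weyl quartic $\psi$ \cite{AN1}.

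\begin{proposition}\label{dev}
The twistor distribution is flat if and only if $M$ is a conformal family. In that case $\psi$ is a constant multiple of $\det T$.
\end{proposition}

\begin{proof}
If it is flat, then over $\{\psi\ne0\}$ there is a multivalued local isomorphism $(x,\la)\mapsto\gamma_x(\la)$ to $(Q,\D)$, whose branches differ by elements of $\G$ \cite{C}. It maps $\ker\theta$ to $\DD$. So the $\gamma_x$ are twisting curves, and $\eta=T\theta$.

Conversely, let $\eta=T\theta$. By \eqref{eps}, the differential of $(x,\la)\mapsto\gamma_x(\la)$ sends $\partial_\la$ to $\se$, and a vector $v\in TM$ with $\theta(v)=0$ to $\xi\se-(T\theta'(v))_{-1}$. So this map is a local isomorphism taking $\ker\theta$ to $\DD$. Each of these bundles has a unique rank 2 subbundle whose brackets stay inside it, namely the twistor distribution and $\D$.

Now regard $\eps$ as a 1-form on $M$. The components of its Maurer--Cartan equation in $\g_{-3}$ and $\g_{-2}$ are
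\begin{gather}
d_M\eta+(\tfrac32\xi'+\Gamma-\xi J)\wedge\eta-\xi\wedge\eta'=0,\label{MC3}\\
\Omega(v,w)=8\br{\nabla\eta(v),\nabla\eta(w)}-6\br{b(v),\eta(w)}-6\br{\eta(v),b(w)},\label{MC2}
\end{gather}
where $\Omega=d_M\xi+\xi'\wedge\xi$. Since $\D$ is given by $\theta=d\la+\xi=0$, we have $\xi=\xi^0$ on $\ker\theta$, and $\Omega$ restricts there to $\psi$. So \eqref{MC2} gives the last claim.
\end{proof}

From now on the twistor distribution is flat. Note that the monodromy of $\gamma_x$ does not depend on $x$. We write $V$ for the space of normal variations $\eta(v)$, $v\in T_xM$. After scaling $\psi$ by a constant, there is a frame with $\eta=\psi^{1/2}\theta$, which we call {\em natural}. When studying one root of $\psi$, we choose the coframe so that this root is $\la=0$ for all $x$.

For $s\in S$ define $v_s,w_s\in TM$ by $(\theta,\theta')(v_s)=(0,s)$ and $(\theta,\theta')(w_s)=(s,0)$. The vector fields $X_s=v_s-\xi(v_s)\partial_\la$ span the twistor distribution.

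\subsection{The principal planes are integrable}
\begin{lemma}\label{integ}
The fields $X_s$ are tangent to the zero set of $\psi$.
\end{lemma}

\begin{proof}
The projectivized annihilator of $\ker\theta$ is the bundle of null directions of $M$, and its characteristic curves are the null geodesics. Follow one of them, with affine parameter $t$, together with its self-dual plane. Suppose that $\psi$ vanishes at $t=0$ to finite order $m\ge1$. In a parallel null frame of the screen space, the Jacobi equation is
$$y''=\Phi y+\psi z,\qquad z''=\chi y+\Phi z,$$
up to constant factors, where $z$ is the component along the self-dual plane. Let $j_t$ be the Jacobi field with $(y,z,y',z')=(0,0,0,1)$ at $t$. It is tangent to the pencil of null directions in the self-dual plane. Symplectic pairing with $j_t$ is evaluation of $y(t)$. So the curve $[j_t]$ in $\PP^3$ has vanishing sequence $(0,1,m+2,m+3)$ at $t=0$.

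Where $\psi\ne0$, this curve depends only on the distribution. In the flat model it is the twisted cubic in a contact plane of $K$ \cite{Br,Z}. A holomorphic map into a twisted cubic has vanishing sequence $(0,k,2k,3k)$, which is a contradiction. Hence $\psi$ vanishes identically along every null geodesic on which it has a zero.
\end{proof}

\begin{proposition}\label{nat}
In the natural frame, with $l=\psi'/2\psi$:
\begin{enumerate}[label={\rm(\alph*)},leftmargin=*]
\item $\xi$ is a polynomial in $\la$ of degree at most 2.
\item $\psi J$ and $\psi\,(9\kappa-5\det J+3l'+l^2)$ are holomorphic. The latter vanishes at a root $\la=0$ if the form $\xi$ vanishes there.
\item At a root, the pole order of $\Gamma$ is at most that of $J$, and the pole order of $\psi^{1/2}\sigma$ is at most that of $\kappa$. If $\kappa\equiv0$ then $\sigma\equiv0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Write $\xi-\xi^0=n(\theta)$ with $n\in S^*$, and put $\Gamma_s=\Gamma(v_s)-\xi(v_s)J$. Subtract \eqref{LC} from $\psi^{-1/2}$ times \eqref{MC3}, and evaluate on $(v_s,w_r)$:
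$$\big(\tfrac12X_s\log\psi+{\xi^0}'(v_s)+\tfrac32n(s)+\Gamma_s-\Gamma^0(v_s)\big)r+n(r)s=0.$$
The trace in $r$ gives $4n(s)=-X_s\log\psi-2{\xi^0}'(v_s)$, which is holomorphic by Lemma~\ref{integ}. So $\xi\partial_\la$ is holomorphic on all of $\PP^1$. The same equation shows that $\Gamma_s$ is holomorphic.

(b) By (a), $\Omega$ is holomorphic. Substituting $\eta=\psi^{1/2}\theta$ in \eqref{MC2} gives
\begin{align*}
\Omega(v_s,w_r)&=-4\psi\,(5\br{Js,r}+l\br{s,r}),\\
\Omega(w_s,w_r)&=-4\psi\,(9\kappa-5\det J+3l'+l^2)\br{s,r}.
\end{align*}

(c) Evaluate \eqref{Vk} and \eqref{VJ} on $v_s$, using $v_s'=-w_s$:
\begin{align*}
5\psi^{1/2}\br{\sigma,s}&=2\kappa\xi'(v_s)-X_s\kappa,\\
\Gamma(w_s)&=v_s(J)-(\xi(v_s)J)'-\Gamma_s'-[J,\Gamma_s].
\end{align*}
The claims follow, since $\xi(v_s)=O(\la)$ by Lemma~\ref{integ}.
\end{proof}

\subsection{Growth at a root}\label{sgrowth}
At a root of multiplicity $m$, Prop.~\ref{nat} allows $\kappa$ a pole of order $2m$. At a multiple root the true bound is half of that.

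\begin{proposition}\label{growth}
Let $\la=0$ be a root of multiplicity $m$, and let $\rho=\max(1,m/2)$. In the natural frame,
\begin{equation}\label{bd}
\kappa,\ \det J=O(\la^{-2\rho}),\qquad \br{\sigma,J\sigma}=O(\la^{-6\rho}).
\end{equation}
Let $t\ge0$ be least with $J=O(\la^{-\rho-2t})$ and $\sigma=O(\la^{-5\rho/2-t})$. Then $t\le(m-\rho)/2$, and there is a holomorphic unimodular basis $(o,\iota)$ such that, in the basis $(\la^{-t}o,\la^t\iota)$,
\begin{equation}\label{bd2}
J,\ \Gamma=O(\la^{-\rho}),\qquad\sigma=O(\la^{-5\rho/2}).
\end{equation}
\end{proposition}

\begin{proof}
Let $\rho$ denote instead the least number $\ge\max(1,m/2)$ for which \eqref{bd} holds. Prop.~\ref{nat} gives $\rho\le m$ and $t\le(m-\rho)/2$. We first prove \eqref{bd2} for this $\rho$, and then exclude $2\rho>m\ge2$.

{\em Step 1: the basis.} If $t=0$, any basis works, by Prop.~\ref{nat}(c). Let $t>0$, and write $\la^\rho J=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$ and $\la^{5\rho/2}\sigma=(s_1,s_2)$. By \eqref{bd}, the quantities $a^2+bc$ and $cs_1^2-2as_1s_2-bs_2^2$ are bounded.

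If $\sigma$ attains its bound, choose $o$ parallel to $\sigma$. Then $s_2=0$ and $s_1$ has pole order exactly $t$, so $c=O(\la^{2t})$ and $a=O(1)$. Otherwise $J$ attains its bound. Choose $\iota$ generic and $o$ parallel to $J\iota$. Then $a=0$ and $b$ has pole order exactly $2t$, so $c=O(\la^{2t})$ and $s_2=O(\la^t)$.

Now pass to the basis $(\la^{-t}o,\la^t\iota)$. The derivatives of the change of basis are $O(\la^{-2t})+O(\la^{-1})$, and $2t\le\rho$. So $J$ and $\sigma$ satisfy \eqref{bd2}. Call their leading coefficients $J_0$, $\sigma_0$. By construction, the upper right entry of $J_0$ or the first entry of $\sigma_0$ is non-zero. Note also that $\eta=O(\la^{m/2-t})=O(\la^{\rho/2})$.

{\em Step 2: the bound on $\Gamma$.} By Prop.~\ref{nat}(c), the upper right entry of $\Gamma$ is now $O(\la^{-\rho})$. Suppose $\Gamma$ has a pole of order $N>\rho$. Its leading coefficient $\Gamma_0$ is lower triangular. By \eqref{VJ} and \eqref{Vs}, $\Gamma_0\sigma_0=0$, and $[J_0,\Gamma_0]$ is $0$ (if $\rho>1$) or $N\Gamma_0$ (if $\rho=1$). The first relation forces the first entry of $\sigma_0$ to vanish. The second forces $J_0$ to be lower triangular. This contradicts Step 1.

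{\em Step 3: the leading term is nilpotent.} Suppose $2\rho>m\ge2$. Multiply the frame on the right by $\la^{-\rho\sh/2}$, which multiplies $\g_j$-components by $\la^{j\rho/2}$. Let $\omega$ be the Maurer--Cartan form of the result, in all five variables. By \eqref{eps} and \eqref{bd2}, $\varphi=\la^\rho\omega$ is bounded. The derivative terms of Step 1 are now negligible, so $\varphi(\partial_\la)$ tends to
$$B_0=\se-\kappa_0\sff+J_0+(\sigma_0)_3,$$
where $\kappa_0$, $\det J_0$, $\br{\sigma_0,J_0\sigma_0}$ are the leading coefficients in \eqref{bd}.

Let $Z_0=\partial_\la$, and let $Z_1,Z_2$ be two independent fields $w_s$. The determinant of the components of the $\varphi(Z_i)$ in $\g_{-2}\oplus\g_{-3}$ has order $m-\rho$. Write $\varphi(Z_i)=\la^{a_i}(B_i+o(1))$ with $B_i\ne0$. Then $a_0=0$ and $a_1+a_2\le m-\rho<\rho$.

We may assume that $B_0,B_1,B_2$ are independent. Indeed, going around $\la=0$ conjugates $\omega$ by a fixed element of finite order. So leading terms whose orders are incongruent modulo 1 lie in different eigenspaces. A relation among terms of congruent orders lets us raise $a_1$ or $a_2$, by adding to that $Z_i$ holomorphic multiples of the others. This can happen only finitely often.

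Put $c_i=Z_i(\la)\la^{\rho-1-a_i}$. Since $\varphi([Z_i,Z_j])$ is bounded and $a_i+a_j<\rho$, the Maurer--Cartan equation gives
$$[B_i,B_j]=c_i(\rho-a_j)(B_j+o(1))-c_j(\rho-a_i)(B_i+o(1))+o(1).$$
So the $c_i$ have limits, and $c_0\to0$. If some limit is non-zero, then $B_0$ is an eigenvector of $\ad B_i$ with non-zero eigenvalue, hence nilpotent. Otherwise $B_0$ lies in a 3-dimensional abelian subalgebra. It is again nilpotent, because the centralizer of a non-zero semisimple element of $\g$ is a Cartan subalgebra or $\mathfrak{gl}_2$.

{\em Step 4: contradiction.} By \eqref{trace}, $3\kappa_0+\det J_0=0$. By Prop.~\ref{nat}(b), $9\kappa_0=5\det J_0$. So $\kappa_0=\det J_0=0$, and $\br{\sigma_0,J_0\sigma_0}\ne0$ by the minimality of $\rho$. Take the Cartan subalgebra of $\g_0$ that is diagonal in the basis $\sigma_0,J_0\sigma_0$. Then $\se$ and $(\sigma_0)_3$ are root vectors for a system of simple roots, and $J_0$ is a lowest root vector. Such a sum is semisimple \cite{Kos}, contradicting Step 3.
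\end{proof}

\section{Simple and double roots: ends}

At a root of multiplicity 1 or 2 we have $\rho=1$, and the frame solves a Fuchsian equation. We now describe how the curves approach such a root.

\subsection{Landing on an end}
For a semisimple $h\in\g$ and an integer $j$, let $\g(j)$ be the $j$-eigenspace of $\ad h$.

\begin{definition}\label{defend}
An {\em end} is a map $k(u,\la)=\la^Na(u)\la^h\in\G$, with $h$ semisimple, $N$ nilpotent and $u$ in a polydisc of dimension $d=1$ or $2$, such that
$$a^{-1}da\in\bigoplus_{j\le1}\g(j),\qquad \Ad(a^{-1})N\in\bigoplus_{j\le0}\g(j),$$
and the $\g(1)$-component $B$ of $a^{-1}da$ is injective. Thus $\la k^{-1}dk=R\,d\la+B+O(\la)$ for some $R(u)\in\g$.

A twisting curve {\em lands} on the end if it equals $k(u,\la)y(\la)$ for some $u$, where $y$ is holomorphic at $0$ and the value of the vector field $R$ at $y(0)$ lies in $\DD\setminus\D$. Let $r$ be the rank of $B$ evaluated in $T_{y(0)}Q/\DD$. The {\em multiplicity} of the landing is $3-r$, and the landing is {\em transverse} if $r=d$.
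\end{definition}

So $a(u)$ traces a horizontal curve or surface in a flag variety of the centralizer of $\exp(2\pi ih)$. Near a landing, $E_0$ is the sheaf generated by $y^*(TQ/\DD)$ and the values of $\la^{-1}B$.

\begin{proposition}\label{land}
At a root of multiplicity $m\le2$, the curves $\gamma_x$ land with multiplicity $m$ on an end independent of $x$, and $V$ generates $E_0$ there.
\end{proposition}

\begin{proof}
If $m=1$ then $t=0$. If $m=2$ then $t$ is $0$ or $\frac12$, and we can arrange \eqref{bd2} with $t=\frac12$ in both cases. Indeed, for $t=0$ we have $\sigma=O(\la^{-2})$, and by \eqref{VJ} the residues of $J$ and $\Gamma$ satisfy $[J_0,\Gamma_0]=\Gamma_0$. So they have a common eigenvector, which we take as $o$.

Pass to the parameter $\tau=\log\la$. Then $A=R+\la X+\cdots$ and $\eps=\la^{-1}B+\eps_0+\cdots$ are single-valued. The equation $\delta A=\eps'+[A,\eps]$ and the Maurer--Cartan equation give
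\begin{equation}\label{res}
[R,B]=B,\qquad [B(v),B(w)]=0,\qquad \delta R=[R,\eps_0]+[X,B].
\end{equation}
The normal variations generate $\la^{-1}\cO^2$ if $m=1$, and $\cO\oplus\la^{-1}\cO$ if $m=2$. So $r=3-m$.

By the normal form at a simple pole \cite{BV,Bo}, the frame is $\la^Na(x)\la^hg_0(x,\la)$, with $g_0$ holomorphic and $\Ad(a^{-1})N\in\bigoplus_{j\le0}\g(j)$. The reduction is holomorphic in $x$ at generic points, and $h$ and $N$ are constant because the monodromy is. Since $\eps$ has a simple pole, $a^{-1}da\in\bigoplus_{j\le1}\g(j)$, with top component conjugate to $B$. Modulo the group with Lie algebra $\bigoplus_{j\le0}\g(j)$, whose elements can be absorbed in $g_0$, the map $a$ factors through a manifold of dimension $d=\operatorname{rank}B$. We have $d\le2$ by the next lemma. Finally, let $y$ be the projection of $g_0$ to $Q$.
\end{proof}

\begin{lemma}\label{three}
If $\operatorname{rank}B\ge2$, then $\operatorname{rank}B=2$ and $R$ is conjugate to $h$. Let $X_{-1}$ be the component of $X$ in the $(-1)$-eigenspace of $\ad R$. One of the following holds.
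\begin{enumerate}[label={\rm(\alph*)},leftmargin=*]
\item $h$ defines the contact grading, $X_{-1}=N=0$, and the end is a Legendrian surface in $K$.
\item (The cone.) $h$ defines the contact grading, $X_{-1}$ and $N$ are long root vectors, and the end is open in the cone of lines of $K$ through $[N]$.
\item (The plane.) $h$ is conjugate to $\sh/3$, $X_{-1}=N=0$, and the end is open in a projective plane of $\SL_3$.
\end{enumerate}
At a simple root, the values of $(\kappa,\det J)$ at $\la=0$, in the parameter $\tau$, are $(-\frac14,-\frac14)$ in cases {\rm(a), (b)} and $(-\frac19,0)$ in case {\rm(c)}.
\end{lemma}

\begin{proof}
Two roots take the value 1 on $h$. From the root diagram, $h$ is conjugate to the contact grading element, to $\sh/3$, to $\sh$, or to the principal grading element. In the last two cases $\g(1)$ is a non-abelian plane, which \eqref{res} excludes. In the first two, $\g(1)$ is an irreducible $\g(0)$-module whose abelian subspaces have dimension at most 2. The nilpotent part of $R$ kills a plane in this module, so it vanishes.

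The conjugacy class of $R$ is constant, so \eqref{res} gives $[X_{-1},B]=0$. For $h=\sh/3$ this forces $X_{-1}=0$. For the contact grading, $\g(-1)$ is the space of binary cubics. The centralizer in $\g(1)$ of a cubic with 1, 2 or 3 distinct roots has dimension 2, 1 or 0. So $X_{-1}$ is zero or a long root vector. Now $X_{-1}$ is conjugate to the $\g(-1)$-component of $\Ad(a^{-1})N$, and $N$ cannot span the moving line $\Ad(a)\g(-2)$. This gives (a)--(c).

At a simple root, Prop.~\ref{nat}(b) gives $9\kappa+1=5\det J$ at $\la=0$. Combine this with \eqref{trace}, where $\tr h^2$ is $4$ or $\frac43$.
\end{proof}

\subsection{Deforming a balanced curve}
\begin{proposition}\label{kod}
Let a balanced curve land transversally on $n=3$ or $4$ ends, with total multiplicity 4. The nearby curves with the same monodromy and ends form a conformal family. This family persists under small holomorphic deformations of the monodromy and the ends.
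\end{proposition}

\begin{proof}
Fix three of the $n$ points $\la_i$. The remaining point and the parameters $u$ give $(n-3)+(3n-4)=4n-7$ variables. For each value of these, the maps $k$ extend the flat $Q$-bundle over the points $\la_i$. Our curves are the sections $y$ whose covariant derivative, a logarithmic 1-form, lies in $\DD\setminus\D$ everywhere.

Hence $y^*(\DD/\D)$ has degree $2-n$. So $y^*TQ$ and $E=y^*(TQ/\DD)$ have degrees $5(2-n)$ and $3(2-n)$. In a family of smooth fibrations, the space of sections has local dimension at least the number of parameters plus the Euler characteristic of the normal bundle; see \cite[II.1]{Kol}. Here that is $(4n-7)+(15-5n)=8-n$.

The covariant derivative modulo $\DD$ is a section of $E(n-2)$. This bundle contains $E_0(-2)\simeq\cO(-1)^2$, so it has $h^1=0$ and $h^0=4-n$. Our curves therefore form an analytic space of dimension at least 4.

Its tangent space maps to $H^0(E_0)\simeq\C^4$ by $\eta$. If $\eta=0$, then $\delta u=0$ by transversality. The variation is then a reparametrization by a vector field on $\PP^1$ with three zeros, so it vanishes. Thus the space is smooth, with tangent space $H^0(E_0)$. Nearby curves stay balanced, and trivializing $E_0(-1)$ gives \eqref{conf}. The same count with one more parameter proves the last claim.
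\end{proof}

\section{Conics and quartics}

We next treat the families in which $\kappa$ has no poles, or has the two poles of a quartic. This gives classes (1) and (2).

\subsection{Roots at regular points of the curves}
\begin{proposition}\label{reg}
Suppose that the $\gamma_x$ extend across a root of multiplicity $m$ as a holomorphic family of twisting curves. Then they satisfy one of the conditions {\rm(i)--(iv)}, of weight $m$, whose linearization is $\eta\in T\cO^2$.
\end{proposition}

\begin{proof}
Use parallel frames, and let $\la^a,\la^b$ be the elementary divisors of $T$, with $a\le b$ and $a+b=m$.

{\em The case $a\ge1$.} By \eqref{eps}, the point $\gamma_x(0)$ has velocity $\xi(0)\se-\eta'(0)_{-1}\in\DD$. An integral surface of $\DD$ would be tangent to $\D$, so there is none, and the point moves along a curve $c$ at most. This excludes $a=b=1$. When the point is at rest, $\gamma_x'(0)$ changes by $-\eta''(0)_{-1}$ modulo itself.

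If $a=1$, the vectors $\eta'(0)$ span a line $\C s$, and (iii) holds. The plane $\Pi$ spanned by $Tc$ and $\gamma_x'(0)$ is $\Span(\se,s_{-1})$. If $b=3$, then $\eta'(0)=0$ implies $\eta''(0)\in\C s$. So $\Pi$ depends only on the point of $c$, and (iv) holds. If $a=b=2$ and the point moved, all the curves would be tangent to $c$. Then $\xi(0)=0$ would imply $\eta''(0)=0$, although $\eta''(0)$ has rank 2. So the point is fixed.

By the same formulas, the linearizations of these three conditions are $\eta\in\la s\cO+\la^2\cO^2$, $\eta\in\la(s+\la\tilde s)\cO+\la^3\cO^2$ for some $\tilde s$, and $\eta\in\la^2\cO^2$. They contain $T\cO^2$ and have colength $m$, so they equal it.

{\em The case $a=0$.} The functions $\br{\eta(\la),s}$, $\eta\in V$, generate the ideal $I$ of a subscheme of length $m$ of a smooth curve in the sky. Let $z(x)\in K$ be its support and $\mathfrak m$ the maximal ideal there. The contact form vanishes on $\delta z$, so $z(x)$ stays on a Legendrian surface $\Sigma$. Choose generic Darboux coordinates in which $\Sigma$ is the zero section and the skies are the 1-jets of functions $F_x(u_1,u_2)$. The variations $\delta F$ generate $I$. At $z$ we have $F=dF=0$, so
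$$\operatorname{Hess}F\cdot\delta z+d(\delta F)=0.$$
The differentials $d(\delta F)$ span a plane if $m=1$, and a line if $m\ge2$. So $z$ has rank 2 or 1.

Let $z$ have rank 2. Since $\operatorname{Hess}F\ne0$, at generic $x$ we have $F=v_1^2+v_2^{j+1}$ or $F=v_1^2$, in coordinates depending holomorphically on $x$. Then $\delta F$ is the derivative of $F$ along a vector field whose value at $z$ is $-\delta z$, which is arbitrary. So $I$ is the Jacobian ideal of $F$. Hence the first form holds, with $j=m$. This is (i).

Let $z$ have rank 1, so that $m\ge2$, and let its image be $\{u_2=0\}$. This curve is not tangent to the sky, and $\partial_1^2F\ne0$ as the coordinates are generic. Let $f_x(u_2)$ be the value of $F_x$ on the curve $\partial_1F_x=0$. Then $\delta f$ is the restriction of $\delta F$ to that curve. Suppose that $f_x=\phi(x)u_2^j+\cdots$ for all $x$, with $2\le j<m$. Restriction maps $I$ into $(u_2^j)$. If $\delta z=0$, then $\delta F\in I\cap\mathfrak m^2\subset\mathfrak mI+\mathfrak m^m$, so $\delta\phi=0$. Thus $\phi$ is a function of $u_1(z)$. Replacing $\Sigma$ by the 1-jet of $\phi(u_1)u_2^j$ raises $j$. We reach $f_x=O(u_2^m)$, which is (ii). Its linearization is $\delta F\in(\partial_1F,u_2^m)$, and this ideal equals $I$ by colength.
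\end{proof}

If $\kappa\equiv0$, the curves are conics with projective parameter $\la$, by Prop.~\ref{nat}(c). Then Prop.~\ref{reg} applies at every root, and $M$ is in class (1).

\subsection{Two double poles}
\begin{lemma}\label{two}
If $\kappa=k/\la^2$ with $k$ constant on $M$, then $\nabla\sigma=0$.
\end{lemma}

\begin{proof}
In the parameter $\tau=\log\la$, both $\xi$ and $\br{\sigma,\eta}$ lie in $\Span(\la^{-1},1,\la)$, by Prop.~\ref{nat}. Equation \eqref{Vk} reads $2\br{\nabla\sigma,\eta}=(5\br{\sigma,\eta}-2k\xi)'$, which lies in $\Span(\la^{-1},\la)$. Applying this to both $Ts$ and $\la Ts$ gives $\br{\nabla\sigma,Ts}=0$ for all $s$.
\end{proof}

\begin{proposition}\label{quart}
If $\kappa=\frac5{36}\la^{-2}$, then $M$ is in class {\rm(2)}.
\end{proposition}

\begin{proof}
In the parameter $\tau$ we have $\kappa=-\frac19$. No two of the exponents $\pm\frac13,\pm1$ differ by 1, so $L$ cannot kill both $T$ and $\la T$. Hence $\sigma\ne0$ by \eqref{Vs}, and \eqref{qinv} holds by Lemma~\ref{two}. The monodromy around $\la=0$ acts on each curve as its own $\exp(2\pi iH)$ does. The two differ by a commuting unipotent element that fixes the curve pointwise. So $\exp(2\pi iH)$ is the semisimple part of the monodromy, and does not depend on $x$. Its centralizer is $\SL_3$, so we may assume that all the curves have the form \eqref{quartic}.

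By Sect.~\ref{cqs}, $T=T_0+\la^{-1}T_1$, and $\psi$ is proportional to $\la\det(\la T_0+T_1)$. The determinant has two zeros on $\PP^1$. At a zero other than $0,\infty$ we apply Prop.~\ref{reg}. At a simple zero $\la=0$, the matrix $T_1$ has rank 1, which is (v). The point $\la=\infty$ is dual.

Suppose $\la=0$ is a double zero. Then $n=T_1T_0^{-1}$ is nilpotent and $V=\la S\oplus(1+\la^{-1}n)S$. If $n=0$, then $[\q_0]$ is fixed. Otherwise $\q_0=\q_0(a)$ traces a curve. The variations with $\delta a=0$ are then, modulo $\la S$, the constants parallel to the leading term of a variation with $\delta a\ne0$.

We compute these leading terms. By \eqref{twist}, $\eta$ is represented by the covector $\delta\p-\q\times\delta\q+(\p\,\delta\q)\p$, which annihilates $\q$. Put $\mathbf u=\q_0'$ and $e=\det(\q_0,\q_1,\mathbf u)$. For $\delta\q_0=\mathbf u$, and for $\delta\q_0=0$, $\delta\q_1=\mathbf v$, the leading terms are
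$$-\zeta^{-4}\q_0\times(\mathbf u-e\q_1)\quad\text{and}\quad-\zeta^{-1}\q_0\times\big(2\mathbf v-\det(\q_0,\q_1,\mathbf v)\q_1\big).$$
They are parallel exactly when $\mathbf v$ is a multiple of the non-zero vector $\mathbf u-\frac12e\q_1$, modulo $\q_0$. Along this vector, $\delta(\mathbf u-e\q_1)\equiv-e(\mathbf u-e\q_1)$ modulo $\q_0$. So the line through $\q_0$ and $\mathbf u-e\q_1$ depends only on $a$, which is (vi).
\end{proof}

\subsection{The converse}\label{conv}
Each condition of weight $m$ is given locally by $m$ equations. For (i), these say that the coefficients $a_i$ vanish in the versal form $v_1^2+v_2^{m+1}+\sum_{i<m}a_iv_2^i$. By the computations above, the linearized equations say that $\eta$ lies in a subsheaf $E_0$ of $\cO(3)\otimes S$ or $\cO(2)\otimes S$. At a balanced curve $h^0(E_0)=4$, so the equations are independent. Their solutions form a 4-manifold of balanced curves with tangent spaces $H^0(E_0)$. This is a conformal family.

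\section{Types D and N: orbits of 1-parameter subgroups}

In this section we obtain class (3). Take $\psi$ proportional to $\la^2$ in type D and to $1$ in type N. Put $\tau=\log\la$, $c=\frac14$ in the first case and $\tau=\la$, $c=0$ in the second. Let $U$ be the space of solutions of $f''=cf$ in the variable $\tau$, and let $U^2$ be the span of their products.

\begin{proposition}\label{orb1}
For an admissible surface, $M_\cS$ is a conformal family of type {\rm D} or {\rm N}, if it is not empty.
\end{proposition}

\begin{proof}
Consider the equation $H(y)\in\DD$. Its derivative along $\D$ is, up to sign, the isomorphism $\ad\se:\g_{-1}\to\g_{-3}$. So for fixed $H$ the orbits form a surface, and $\dim M_\cS=4$. In the frame $\exp(\tau H)g_0$, the variations with $H$ fixed give all constant $\eta$. In general, $\eta'$ is the value at $y$ of $e^{-\tau\ad H}\delta H$ modulo $\DD$. Identify $W_H$ with $S$, and put $R=\frac12\ad H|_{W_H}$. Then
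$$V=\{\eta''+2R\eta'=0\}=e^{-\tau R}\{f''=R^2f\}.$$
Since $R$ is traceless, $R^2$ is a scalar, and we can scale $H$ so that $R^2=c$. Then $V=e^{-\tau R}(U\otimes S)$, which has the form \eqref{conf}.
\end{proof}

\begin{proposition}\label{orb2}
If the type is {\rm D} or {\rm N} and $\kappa(\la)\not\equiv0$, then $M$ is in class {\rm(3)}.
\end{proposition}

\begin{proof}
Use the natural frame and the parameter $\tau$, so that $V=U\otimes S$. By Prop.~\ref{growth}, the functions $\kappa$, $\det J$, $\br{\sigma,J\sigma}$ are bounded on $\PP^1$, hence independent of $\tau$. The hypothesis says that $k=\kappa+c\ne0$. By Prop.~\ref{nat}, $\sigma\in U\otimes S$, while $\xi$ and the entries of $J$ lie in $U^2$. Then \eqref{Vk} shows that $\br{J\sigma,V}\subset U^2$, so $J\sigma\in U\otimes S$.

{\em Step 1: the case $\sigma=0$.} In a parallel frame $L$ kills $T$ and $\la T$. In type N this is impossible, as the exponents are distinct. In type D two exponents differ by 1, and $k\ne0$, so $2\nu=\frac12$ or $\frac13$. The monodromy $\mu$ therefore preserves each conic and rotates it with order 2 or 3.

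The tangent space of $\G/\SO_4$ is $S^3\C^2\otimes S$, and such a rotation has eigenvalues of multiplicity at most 2 on $S^3\C^2$. So the fixed space of $\mu$ has dimension at most 4, with equality only if $\mu$ is semisimple. It contains $V$. Hence $M$ is open in an orbit of the centralizer of $\mu$. This centralizer has dimension at least 6, so it is $\SL_3$ or $\SO_4$. The first gives the invariant conformal structure on $\SL_3/\mathrm{GL}_2$, the dancing metric. The second gives a product of surfaces of constant curvature, whose ratio must be $9:1$ \cite{BM,Z}.

From now on $\sigma\ne0$.

{\em Step 2: if $\br{\sigma,\nabla\sigma}=0$, then the type is {\rm D} and $\nabla\sigma=0$.} Use the notation of Lemma~\ref{tri}. In type N, either $\sigma$ has no zeros, and then $\nabla\sigma=l\sigma$ with $l$ constant, or $\sigma$ has a constant direction, which is an eigenvector of $J$ with constant eigenvalue $l$. In both cases $f$ is $e^{l\tau}$ times a polynomial, and the functions $\eta_2=\br{\sigma,\eta}/f$ include $e^{-l\tau}$ and $\tau e^{-l\tau}$. By Lemma~\ref{tri}, $-l$ is an exponent. It is simple and non-zero. So $L(\tau e^{-l\tau})$ is a non-zero multiple of $e^{-l\tau}$, and not of $f$, a contradiction.

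In type D, the element $A$ preserves a filtration of $\C^7$ with middle quotient $S^2\C^2$, on which it acts as $\se-\kappa\sff$. So the monodromy has the eigenvalue $e^{4\pi i\nu}$. Hence $\kappa$ is constant on $M$, and Lemma~\ref{two} applies.

{\em Step 3: $A$ is constant in a basis $e^{\tau R}$, with $R\in\mathfrak{sl}(S)$ and $R^2=c$.} Any basis of two vectors in $U\otimes S$ with constant determinant has this form, up to a constant factor on the right.

If $\br{\sigma,J\sigma}\ne0$, the basis $(\sigma,J\sigma)$ works. If $\br{\sigma,J\sigma}=0$ and $\br{\sigma,\sigma'}\neq0$, take $(\sigma,\sigma')$. The endomorphism $J$ is then triangular with constant diagonal. Its corner entry multiplies $U^2$ into itself, so it is constant too.

In the remaining case Step 2 applies. Up to $\tau\mapsto-\tau$, we have $\sigma=e^{\tau/2}o$ with $o$ constant. In the basis $(e^{\tau/2}o,e^{-\tau/2}\iota)$, for a suitable constant $\iota$, the only entry of $J$ is $J_{12}=b_0+b_1e^{-2\tau}$. The space $V$ contains $(0,1)$ and $(0,e^\tau)$. By Lemma~\ref{tri}, $1$ is an exponent, so $-2$ is not. In a parallel frame, $(0,1)$ becomes $\eta=(b_0\tau-\frac12b_1e^{-2\tau},1)$. By \eqref{VJ} and \eqref{Vs}, $L\eta_1=\frac52\xi'-\Gamma_{11}$ with $\Gamma_{11}$ affine in $\tau$. Hence $b_1=0$.

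{\em Step 4: the surface.} In the new frame $V=e^{-\tau R}(U\otimes S)$. It contains the constants $S$, and $d/d\tau$ acts on $V/S$ with trace zero. The curve $\gamma_x$ is an orbit of $H=\Ad(g)A$, and
$$\delta_vH=\Ad(g)\eps'(v),\qquad [H,\delta_vH]=-\Ad(g)\eps''(v).$$
We claim that $Y=\delta_wH+[H,\delta_vH]$ lies in $\C H$ whenever $\eta'(w)=\eta''(v)$.

Indeed, $\Ad(g)^{-1}Y$ is a variation with $\delta A=0$ and $\eta=0$. Its coefficient $\xi$ lies in $U^2$, so \eqref{Vk} gives $k\xi'=0$. After subtracting $\xi A$ we are left with a parallel $\Gamma$ that kills $\sigma$ and $\nabla\sigma$. It vanishes unless we are in the case of Step 2. In that case $\Gamma$ is a constant multiple of $\sigma\odot\sigma$. Then $\eps'(w)-\eps''(v)$ is constant and is the derivative of a periodic function, so $Y=0$.

Taking $v=0$, we see that $[H]:M\to\PP\g$ has rank 2, with tangent plane $W_H\simeq V/S$. Taking $\eta(w)=\eta'(v)$, we see that $\ad H$ acts on $W_H$ as $-d/d\tau$. So the image $\cS$ is admissible. Since $\eta\mapsto\eta'(\tau)$ maps $V/S$ isomorphically onto $S$, the family $M$ is open in $M_\cS$.
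\end{proof}

\section{Type III: four sporadic structures}

Let the type be III. Call the fibre coordinate $z$, with the simple root at $z=0$ and the triple root at $z=\infty$. We use the parameter $\tau=\log z$, so a prime means $z\,d/dz$. By Prop.~\ref{growth} and Lemma~\ref{three},
$$\kappa=\kappa_0+\kappa_1z,\qquad\kappa_0=-\tfrac19\ \text{ or }-\tfrac14.$$
If $\kappa_1\equiv0$, we are in class (2) or (1). The other solutions are made of curves with the invariants
\begin{align}
\kappa_0&=-\tfrac19,& J&=\begin{pmatrix}0&z\\p&0\end{pmatrix},&\sigma&=y\begin{pmatrix}-z\\1+(p+9\kappa_1)z\end{pmatrix},& p&=-27y^2,\label{S1}\\
\kappa_0&=-\tfrac14,& J&=\begin{pmatrix}-\frac12&z\\p&\frac12\end{pmatrix},&\sigma&=nz\begin{pmatrix}1\\-p-\kappa_1\end{pmatrix},&\kappa_1&=-n^2.\label{S2}
\end{align}
Up to rescaling $z$, each family has one modulus, $p/\kappa_1$.

\begin{proposition}\label{spor}
Up to analytic continuation there are exactly four structures of type {\rm III} with $\kappa_1\not\equiv0$. Each of \eqref{S1} and \eqref{S2} gives one on which $p/\kappa_1$ is non-constant and one on which $p/\kappa_1=3$.
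\end{proposition}

The rest of this section is the proof. We assume $\kappa_1\ne0$.

\subsection{Relations at the simple root}
Expand $J=J^{(0)}+zJ^{(1)}+\cdots$ and $\sigma=\sigma^{(0)}+z\sigma^{(1)}+\cdots$, in any frame that differs from the natural one by a change of basis holomorphic at $z=0$.

\begin{lemma}\label{simple}
If $\kappa_0=-\frac19$, then
$$J^{(0)}=27\br{\sigma^{(0)},\cdot\,}\sigma^{(0)},\qquad(1+J^{(0)})\sigma^{(1)}+J^{(1)}\sigma^{(0)}=9\kappa_1\sigma^{(0)}.$$
If $\kappa_0=-\frac14$, then $\sigma^{(0)}=0$ and, in a basis with $J^{(0)}=\diag(\frac12,-\frac12)$,
$$\sigma^{(1)}=(-\kappa_1^2/r,\ r),\qquad J^{(1)}_{21}=r^2/\kappa_1$$
for some $r\ne0$. Conversely, these relations imply that $(R,X_{-1})$ is as in Lemma~\ref{three}{\rm(c)} and {\rm(b)} respectively, and describe an open subset of the curves with that property.
\end{lemma}

\begin{proof}
For each $s\in S$ there is a variation whose $(\eta,\xi,\Gamma)$ has polar part $(s,\xi_-,\Gamma_-)/z$. Its holomorphic part does not contribute to the equations used below.

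Let $\kappa_0=-\frac19$. The orbit of $\sh/3$ has dimension 10, so it meets the Slodowy slice in a surface. Hence $(J^{(0)},\sigma^{(0)})$ has a stabilizer of positive dimension in $\SL(S)$, and so $J^{(0)}\sigma^{(0)}=0$. The coefficients of $z^{-1}$ in \eqref{Vk}--\eqref{Vs} give in turn
$$\xi_-=18\br{\sigma^{(0)},s},\qquad\Gamma_-\sigma^{(0)}=3\br{\sigma^{(0)},s}\sigma^{(0)},\qquad\tfrac{16}9J^{(0)}s=48\br{\sigma^{(0)},s}\sigma^{(0)}.$$
The constant term of \eqref{Vk} is the second relation. Conversely, the first relation provides two eigenvectors of $\ad R$ with eigenvalue 1, and $\tr R^2=\frac43$, so $R$ is conjugate to $\sh/3$. The equation $X_{-1}=0$ implies the second relation. Each of the two determines $\sigma^{(1)}$, so they are equivalent.

Let $\kappa_0=-\frac14$. The coefficient of $z^{-1}$ in \eqref{Vk} gives $(5+2J^{(0)})\sigma^{(0)}=0$, so $\sigma^{(0)}=0$. By \eqref{VJ}, $\Gamma_-$ has only an upper right entry $e$. Write $\sigma^{(1)}=(\tilde r,r)$. The constant term of $L(s/z)$ is $\ell(s)=(-4\kappa_1s_1,\ 2J^{(1)}_{21}s_1+6\kappa_1s_2)$. Since $\kappa_0$, $\det J^{(0)}$ and $\sigma^{(0)}$ do not vary,
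$$\kappa_1\xi_-=3\tilde rs_2-rs_1,\qquad eJ^{(1)}_{21}=3(\tilde rs_2+rs_1),\qquad \ell(s)+\xi_-(\tilde r,2r)+(er,0)=0.$$
For $s=(1,0)$ these equations give $J^{(1)}_{21}=r^2/\kappa_1$, $r\ne0$ and $r\tilde r=-\kappa_1^2$. They are then solvable for $s=(0,1)$ as well. So, conversely, $X_{-1}$ commutes with a plane of elements $B$. The four numbers $J^{(1)}_{21},r,\kappa_1,\tilde r$ are linear coordinates of $X_{-1}$. Hence our relations describe an open part of the cone of long root vectors.
\end{proof}

\subsection{Relations at the triple root}
In the natural frame $J$ and $\sigma$ are polynomials, and $V=z^{-1}S\oplus S$. Apply Prop.~\ref{growth} at $z=\infty$, where $\rho=\frac32$ and $t\in\{0,\frac14,\frac34\}$. Its first basis vector is $o+o_1/z+\cdots$, with $o,o_1$ constant.

Suppose $t=\frac34$ and $o_1$ is parallel to $o$. Then \eqref{bd2} shows that $J$ preserves $\C o$ and that $\br{o,\sigma}$ is constant. By Lemma~\ref{simple} this constant is 0, so Lemma~\ref{tri} applies. The functions $\eta_2$ are spanned by two consecutive powers of $z$, and $L$ raises the top degree by exactly 2. So $L$ has rank 2 on them, a contradiction.

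Thus if $t=\frac34$ we may scale so that $\br{o,o_1}=1$, and pass to the basis $(o,\iota)=(o,zo+o_1)$. Then $(z^{1/4}o,z^{-1/4}\iota)$ differs from the basis of Prop.~\ref{growth} by a bounded unimodular matrix. If $t<\frac34$ we keep a constant basis $(o,\iota)$. In all cases,
\begin{equation}\label{form}
J=\begin{pmatrix}a&b+\beta z\\p&-a\end{pmatrix},\qquad\sigma=\begin{pmatrix}n_0+nz\\y+wz\end{pmatrix},
\end{equation}
and the variations have the form
\begin{equation}\label{top}
\begin{gathered}
\eta=(\alpha z+\alpha_0,\,c)+O(z^{-1}),\qquad\xi=\xi_1z+O(1),\\
\Gamma_{12}=uz^2+\tilde uz+O(1),\qquad\Gamma_{11}=u_1z+O(1),\qquad\Gamma_{21}=u_2z+O(1).
\end{gathered}
\end{equation}
The space $V$ is spanned by $z^{-1}S$, $(1,0)$ and one more vector $(\alpha z,c)$. For this vector $c\ne0$, and $\alpha=0$ exactly when $t<\frac34$.

Put $\Lambda=(\beta p+\kappa_1)(\beta p+9\kappa_1)$. The variations preserve the form \eqref{form}, so the top coefficients of \eqref{Vk}--\eqref{Vs} give
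\begin{subequations}\label{E}
\begin{align}
&3\kappa_1\xi_1+((8+2a)w-2pn)\alpha+2\beta wc=0,\label{E1}\\
&\beta u_2=pu-3w\alpha,\qquad\beta u_1=(1+a)u-3n\alpha,\label{E2}\\
&(1-2a)u_2+2pu_1+6wc=0,\label{E4}\\
&w(\beta\xi_1-u)=\Lambda\alpha,\label{E5}\\
&((\tfrac72-a)w+pn)\xi_1+wu_1-nu_2=\Lambda c+6p(\beta p+5\kappa_1)\alpha.\label{E6}
\end{align}
\end{subequations}

\begin{lemma}
At generic points $\beta w\ne0$, and a constant change of basis brings \eqref{form} to \eqref{S1} or \eqref{S2}.
\end{lemma}

\begin{proof}
First we exclude $\alpha=\beta w=0$. In that case \eqref{E1} gives $\xi_1=0$ on all of $V$, so $9\kappa_1+5\beta p=0$ by Prop.~\ref{nat}(b). Hence $\beta p\neq0$ and $w=0$. Then \eqref{E2} and \eqref{E4} give $u=u_1=u_2=0$, and \eqref{E6} gives $\Lambda=0$, a contradiction.

Let $\kappa_0=-\frac19$. If $y=0$, Lemma~\ref{simple} gives $p=w=0$, so $\alpha=0$ by \eqref{E5}, which is excluded. So $y\ne0$ and we can arrange $n_0=0$. The lemma now says that $a=b=0$, $p=-27y^2$, $n=-\beta y$ and $w=y(\beta p+9\kappa_1)$. If $\beta=0$, then $u=0$ by \eqref{E2}, and again $\alpha=0$. So we can scale to $\beta=1$, which is \eqref{S1}.

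Let $\kappa_0=-\frac14$. By Lemma~\ref{simple}, $\beta\ne0$ and we can take for $\iota$ the $\frac12$-eigenvector of $J^{(0)}$. Scaling to $\beta=1$ gives \eqref{S2}.

Finally let $w=0$, so that $\alpha\ne0$ and $\Lambda=0$. Then \eqref{E} gives $u=2n\alpha$, $3\kappa_1\xi_1=2pn\alpha$, and $9\kappa_1(p+5\kappa_1)=n^2(p-3\kappa_1)$. But $(p,n^2)$ is $(-9\kappa_1,\kappa_1/3)$ in \eqref{S1} and $(-\kappa_1,-\kappa_1)$ in \eqref{S2}, and neither pair satisfies this equation.
\end{proof}

\subsection{Uniqueness}
Put $\Delta=3\kappa_1-p$. Equations \eqref{E1}--\eqref{E4} imply $pu-3\kappa_1\xi_1=9w\alpha$. With \eqref{E5} this gives $w\Delta\,\xi_1=-(9w^2+p\Lambda)\alpha$. So for $\Delta\ne0$ the solution is unique up to scale:
\begin{equation}\label{sol}
\begin{array}{l|cccc}
&\alpha&c&\xi_1&u\\\hline
\eqref{S1}&p+9\kappa_1&-5p-9\kappa_1&-18y\alpha&(9y-\kappa_1/y)\alpha\\
\eqref{S2}&p+\kappa_1&\kappa_1-3p&-(p+3\kappa_1)\alpha/n&-6n\alpha
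\end{array}
\end{equation}
Substitution shows that both rows also satisfy \eqref{E6}.

We next compute $\delta\Delta$. A constant term in $\xi$ only rescales $z$, so we drop it. The coefficient of $z^2$ in the first entry of \eqref{Vs} gives
\begin{equation}\label{ut}
w\tilde u=((\tfrac72+a)n+y)\xi_1-nu_1-yu-(4p+20\kappa_1)c-C\alpha-\Lambda\alpha_0,
\end{equation}
where $C=\frac{89}9p+21\kappa_1$ for \eqref{S1} and $C=6p+6\kappa_1$ for \eqref{S2}. Since $\Delta$ is the coefficient of $z$ in $3\kappa+\det J$, equations \eqref{Vk} and \eqref{VJ} give
$$\delta\Delta=(6\kappa_0+\tfrac32)\xi_1-9(nc-w\alpha_0)+15y\alpha-p\tilde u-2au_1.$$
For $\eta=(0,z^{-1})$ we get $\delta\Delta=0$ and $\delta\kappa_1=2w$. So the modulus is non-constant wherever $\Delta\ne0$.

At $\Delta=0$ we have $9w^2+p\Lambda=0$, and $\xi_1,u,u_1$ are determined by $\alpha,c$ through \eqref{E}. The formula becomes
\begin{equation}\label{dD}
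\delta\Delta=-\tfrac{224}3\,y\,(c+2\alpha)\ \text{ for \eqref{S1}},\qquad\delta\Delta=\tfrac{64}3\,n\,(c+2\alpha)\ \text{ for \eqref{S2}}.
\end{equation}
So if $\Delta\equiv0$ then $c=-2\alpha$, which is again \eqref{sol}.

Hence in all cases the curve determines $V$. So $M$ is an integral manifold of a $\G$-invariant rank 4 distribution $V$ on the 15-manifold $\mathcal N$ of unparametrized curves \eqref{S1} or \eqref{S2}. This leaves at most the four structures of Prop.~\ref{spor}. They are distinguished by $\kappa_0$ and by whether the modulus is constant.

\subsection{Existence}
We work near $p/\kappa_1=3$, where $wc\ne0$. First we check that each $\eta\in V$ is tangent to $\mathcal N$. Choose the polar parts of $\xi$ and $\Gamma$ at $z=0$ as in Lemma~\ref{simple}, and their top coefficients by \eqref{sol} and \eqref{ut}. Choose the constant term of $\Gamma_{21}$ to cancel the coefficient of $z$ in $\delta J_{11}$. Then $\delta A$ preserves the form \eqref{form}.

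Near $z=0$, the connection is holomorphically equivalent to $R+zX_{-1}$, and $\eps=B/z$ does not change the latter, since $[X_{-1},B]=0$. So $\delta A$ comes from a holomorphic change of gauge. It therefore preserves the conditions on $(R,X_{-1})$ in Lemma~\ref{three}. These conditions cut the set \eqref{form} transversally, because the Slodowy slice is transverse to the orbit of $R$, and $X_{-1}$ can be varied freely. By Lemma~\ref{simple}, $\eta$ is tangent to $\mathcal N$.

Next we check that $V$ is involutive. Define the {\em order} of a variation as the growth of $\eps$ at $z=\infty$ after the rescaling in Step 3 of Prop.~\ref{growth}, in the basis $(z^{1/4}o,z^{-1/4}\iota)$. A term $z^j$ has order $j+\frac12$ in $\eta_1$, $\xi$ or $\Gamma_{21}$. It has order $j+1$ in $\eta_2$, order $j$ in $\Gamma_{11}$, and order $j-\frac12$ in $\Gamma_{12}$. So \eqref{top} says that the order is at most $\frac32$.

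One generator of $V$ has order $\frac32$, and the other three have order at most $\frac12$. By the Maurer--Cartan equation, the bracket of two generators is a Laurent polynomial variation of order at most 2. Its terms of order 2 vanish, by the coefficients of $z^3$ in $\delta\kappa$ and $\delta J_{12}$. Its pole at $z=0$ is at most simple, since $\ad R$ has no eigenvalue greater than 1 apart from the eigenvalue 2 of the contact grading, and a double pole there would be $[B(v),B(w)]=0$. So the bracket satisfies \eqref{top} and \eqref{E}. It lies in $V$ for $\Delta\ne0$, and for $\Delta=0$ by continuity.

The leaves of $V$ are conformal families of type III, since $V$ is spanned by $z^{-1}$ and $1$ times the vectors $(1,0)$ and $(\alpha z,c)$, whose determinant is a non-zero constant. By \eqref{dD}, $V$ is tangent to $\Delta=0$. So there are leaves inside this hypersurface and leaves outside it. This proves Prop.~\ref{spor}. \qed

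\section{Proofs of the main theorems}

It remains to put the cases together and to give the examples.

\subsection{Proof of Theorem~\ref{main}}
A conformal family has a flat twistor distribution by Prop.~\ref{dev}, and flatness extends to all of $M$ by analyticity.

Conversely, let the twistor distribution be flat. If $\kappa\equiv0$, then $M$ is in class (1) by Prop.~\ref{reg}. Let $\kappa\not\equiv0$. Types D and N are covered by Prop.~\ref{orb2}, and type III by Props.~\ref{quart} and \ref{spor}.

In types I and II the quadratic differential $\kappa$ has at most double poles, by Prop.~\ref{growth}, and their orders add up to at least 4. If it has exactly two poles, then both are double and one is a simple root. So $\kappa=\frac5{36}\la^{-2}$ by Lemma~\ref{three}, and Prop.~\ref{quart} applies. Otherwise $M$ is in class (5) by Prop.~\ref{land}. \qed

\begin{rmrk}
In the last case, if the type is II, all three roots are poles of $\kappa$. At a simple root with an end of kind (a) we have $\kappa=-\frac14+O(\la^2)$ in the parameter $\tau$, because the linear coefficient is a coordinate of $X_{-1}$ (proof of Lemma~\ref{simple}). So $\kappa$ has no pole there. Hence each of the two simple ends is a cone or a plane.
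\end{rmrk}

\subsection{Proof of Theorem~\ref{exist}}
Part (a) is Sect.~\ref{conv} together with Props.~\ref{kod} and \ref{orb1}.

For (b), take a conic and a polynomial $\psi$ of degree 4 with the desired root multiplicities. In the sky $\PP^1\times\PP(S)$ take the curve $s=(1,\la^2)$. Over a root of multiplicity $m$, choose Darboux coordinates in which the sky is the zero section and this curve is $v_1=0$. Impose condition (i) for the 1-jet of $v_1^2+v_2^{m+1}+\phi$, where $\phi(v_1,v_2)$ is any function vanishing to order $m+2$. Then
$$E_0=\{\eta\in\cO(3)\otimes S\mid\eta_2\equiv\la^2\eta_1\bmod\psi\}.$$
This bundle has degree 2. No non-zero pair of linear polynomials satisfies the congruence, so $H^0(E_0(-2))=0$ and the conic is balanced.

The conformal structure determines the family of conics up to $\G$, and with it the points $z(x)$ of Prop.~\ref{reg}. Since the $\delta F$ generate the Jacobian ideal, each $z(x)$ sweeps out an open part of its Legendrian surface. This proves (b).

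For (c), take a quartic. It lands transversally on plane ends at $\la=0$ and $\la=\infty$. Choose a line $\ell$ of its sky over $\la=1$, and a generic point $y_0\in\ell$. The stabilizer $G'\simeq\SL_2$ of $y_0$ in $\SL_3$ moves $\ell$ along a curve $c\subset K$. Its centralizer $G''$ in $\G$ is the $\SL_2$ of a short root, and contains the centre of $\SL_3$.

Let $h',h''$ be coroots of $G',G''$ for which $\ell$ is the highest weight line, so that $h_\ell=\frac12(h'+h'')$ defines a contact grading. We can choose $h''$ orthogonal to the Lie algebra of the torus of $G''$ containing the centre of $\SL_3$, because this centre does not fix $y_0$.

At $\la=1$ the quartic lands transversally, with multiplicity 2, on the end $a(u)(\la-1)^{-h_\ell}$, where $a(u)\in G'$. To see this, note that \eqref{frame} has contact degree at least $-1$, so conjugating the frame by $(\la-1)^{h_\ell}$ keeps it holomorphic. The landing condition is (ii) with weight 2, for the curve $c$. Thus $E_0\subset\cO(2)\otimes S$ is cut out by a subscheme of length 2 of the sky, whose direction is skew-orthogonal to $Tc$. The quartic is balanced unless this direction has one of two special positions. As $y_0$ moves, $Tc$ runs over the twisted cubic, which spans the contact plane. So the direction moves, and the quartic is balanced for generic $y_0$.

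Now conjugate the end at $\infty$ by a suitable path in $G''$ starting at the identity. By the choice of $h''$, we can arrange that the monodromy around $\la=1$ becomes $\exp(2\pi i\,t\,h''_t)$, with coroots $h''_t$ tending to $h''$ as $t\to0$. At $\la=1$ take the end with exponent $-\frac12(h'+h''_t)+t\,h''_t$, which has this monodromy. By Prop.~\ref{kod} we obtain a conformal family of type II for each small $t$. Its monodromy at the double root has the eigenvalue $e^{2\pi it}$, whereas in classes (1) and (2) all eigenvalues are cube roots of unity. This proves (c). \qed

\end{document}
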